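\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\ad}{ad}

\title{Vacuum operators and their Katz extensions\\ for arbitrary Heisenberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
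\maketitle

\begin{abstract}
Luu showed that the operator $\partial_z+\Lambda$ singles out the vacuum of the classical Drinfeld--Sokolov hierarchy, and found its Katz extension for regular primitive conjugacy classes in the Weyl group. We find the Katz extension for every conjugacy class, with $\Lambda$ neither regular nor homogeneous, and explain why it is an additional symmetry. For the hierarchies of KdV type we also determine all deformations of the vacuum that the operator stabilizes. They form the zero fiber of the moment map of an explicit symplectic representation. This gives a necessary and sufficient condition for the operator to single out the vacuum.
\end{abstract}

\section{Introduction}

Throughout, $\g$ is a simple Lie algebra over $\CC$ of rank $r$, with Coxeter number $h$ and Killing form $(-,-)$. Kostant's cyclic elements \cite{KOS} have the affine form $\sum_{i=1}^r e_i+zF$, where the $e_i$ span the simple root spaces and $F$ spans the lowest root space. We refer to these as classical cyclic elements. Fix a faithful $d$-dimensional representation $\xi$ of $\g$ and put
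$$|0\rangle=\CC[z]^d,\qquad \cG=\g(\!(1/z)\!),\qquad K=\exp\left(z^{-1}\g[\![z^{-1}]\!]\right).$$
The deformations of the vacuum $|0\rangle$ are the subspaces $\gamma|0\rangle$ of $\CC(\!(1/z)\!)^d$ with $\gamma\in K$. Every $\Lambda\in\g[z]$ gives a vacuum operator
$$\nabla=\partial_z+\Lambda .$$
The deformations stabilized by $\nabla$ form the closed subscheme
$$X_\Lambda=\{\gamma\in K \;:\; \gamma^{-1}\nabla\gamma\in\partial_z+\g[z]\}$$
of $K$. We say that $\nabla$ \emph{singles out the vacuum} if $\gamma=1$ is the only complex point of $X_\Lambda$. Luu proves in \cite{LUU} (Theorem 1) that this holds for classical cyclic elements, using the work of Cafasso and Wu \cite{CW} on the Witten--Kontsevich point.

Our first aim is to calculate $X_\Lambda$ for the elements that define generalized Drinfeld--Sokolov hierarchies of KdV type \cite{GHM,DF}. Call a non-zero $\Lambda\in\g[z]$ \emph{admissible of degree $\nu>0$} if $\Lambda(1)$ is semisimple and
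$$z\partial_z\Lambda+[R,\Lambda]=\nu\Lambda$$
for some semisimple $R\in\g$ whose adjoint eigenvalues are rational and lie in $(-1,1)$. For such $\Lambda$ let $\ell$ be the dimension of the centralizer of $\Lambda(1)$ in $\g$, and put
$$\fz=\{y\in\g : [y,\Lambda]=0\},\qquad T=\textrm{the $\CC[z]$-torsion submodule of } \g[z]/[\Lambda,\g[z]].$$
Then $\fz$ acts on $T$. By the Smith normal form, $T=0$ exactly when the centralizer of $\Lambda(0)$ also has dimension $\ell$. For $x,y\in\cG$ let $\langle x,y\rangle$ be the coefficient of $z^{-1}$ in $(x,y)$. Classes in $T$ are represented by the polynomials of the form $[\Lambda,b]$ with $b\in\cG$, and we set
$$\omega(v,[\Lambda,b])=\langle v,b\rangle .$$

\begin{thm}\label{vacuum-theorem}
Let $\Lambda$ be admissible of degree $\nu$. Then $\fz$ is reductive, $\omega$ is a $\fz$-invariant symplectic form on $T$, and there is an isomorphism of schemes
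$$X_\Lambda\;\cong\;\{v\in T\;:\;\omega(yv,v)=0\ \textrm{ for all } y\in\fz\}$$
that takes the vacuum to $0$. Moreover
$$\dim T=\nu(\dim\g-\ell)-\ell+\dim\fz .$$
\end{thm}

A small case can be seen by hand. Take $\g=\mathfrak{sl}_3$ and $\Lambda=e_{1,2}+ze_{2,1}$, with $R=\textrm{diag}(1/4,-1/4,0)$. Here $\dim\fz=1$ and $\dim T=2$, and $X_\Lambda$ is a pair of lines crossing at the vacuum. One of the lines consists of the elements
$$\gamma=1+a\,(f e_{1,3}-f' e_{2,3}),\qquad f=z^{-1}+2z^{-4}+40z^{-7}+\cdots,\qquad zf-f''=1,$$
for which $\gamma^{-1}\nabla\gamma=\nabla+a\,e_{2,3}$.

Several earlier works are close to Theorem \ref{vacuum-theorem}. Schwarz \cite{SCH} describes the solutions of the scalar string equation by polynomial matrices modulo triangular conjugation. Safronov \cite{SAF} characterizes string solutions of generalized hierarchies as bundles with connection. Our use of a coadjoint orbit of a unipotent group follows Boalch \cite{BOA1}. For general linear groups and unramified singularities this approach leads to quiver varieties \cite{BOA2,HY}. For regular semisimple $\Lambda$, related symplectic spaces with a contracting $\CC^*$-action are constructed by Bezrukavnikov, Boixeda Alvarez, McBreen and Yun \cite{BBMY}, and rigidity is studied by Jakob--Yun \cite{JY} and Hohl--Jakob \cite{HJ}. Theorem \ref{vacuum-theorem} gives a linear model for every $\g$, with ramification allowed and without regularity.

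Our second aim is to calculate the canonical extension, in the sense of Katz \cite{KAT}, of the connection $\nabla$ on the formal punctured disc at $z=\infty$. To state this result, and the consequences of Theorem \ref{vacuum-theorem}, we need Kac coordinates.

\subsection{Kac coordinates}

Let $w$ be any element of the Weyl group of a Cartan algebra $\h$, and let $\sigma$ be an inner automorphism of finite order that lifts $w$. By \cite{KAC} (Chapter 8) there are a second Cartan algebra, with simple roots $\alpha_i$ and fundamental weights $\omega_i$, and non-negative integers $\mathbf s=(s_0,\cdots,s_r)$ such that
\begin{equation}\label{R-equation}
\sigma=\exp(2\pi i\ad R),\qquad R=\frac1N\sum_{i=1}^r s_i\,\frac{2}{(\alpha_i,\alpha_i)}\,\omega_i,\qquad N=\sum_{i=0}^r a_is_i .
\end{equation}
The $a_i$ are the Kac labels and the $s_i$ are the Kac coordinates. The eigenvalues of $\ad R$ have absolute value at most $1-s_0/N$.

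We grade $\cG$ by the eigenvalues of $D=z\partial_z+\ad R$, so our degree is the $\mathbf s$-degree divided by $N$. Evaluation at $z=1$ identifies the degree $j$ part $\cG_j$ with the $e^{2\pi ij}$-eigenspace of $\sigma$. The Heisenberg algebra $\cH_{[w]}$ of Kac and Peterson \cite{KP} is spanned by the homogeneous $x$ with $x(1)\in\h$. Those of positive degree span a subspace $\cH^+_{[w]}$ of $\g[z]$. An element of $\cH^+_{[w]}$ is \emph{regular} if its centralizer in $\cG$ is abelian, and $w$ is \emph{elliptic} if $\h^w=0$.

Up to conjugation, the admissible elements are precisely the non-zero homogeneous elements of the spaces $\cH^+_{[w]}$ with $s_0>0$. Indeed, if $\Lambda$ is admissible then $\Lambda(1)$ is a semisimple eigenvector of $\exp(2\pi i\ad R)$, so it lies in a Cartan algebra stable under this automorphism. The condition $s_0>0$ is the one imposed on the hierarchies in \cite{DF} and \cite{LUU}.

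\begin{cor}\label{vacuum-corollary}
Let $\Lambda\in\cH^+_{[w]}$ be non-zero and homogeneous of degree $\nu$.
\begin{enumerate}[(i)]
\item Suppose $\Lambda$ is regular. Then $\nabla$ singles out the vacuum if and only if $\Lambda$ is a classical cyclic element. If $w$ is elliptic and $s_0>0$, then $X_\Lambda$ is an affine space of dimension $r(\nu h-1)$.
\item Suppose $s_0>0$. Then $\nabla$ singles out the vacuum if and only if $T$ is an orthogonal direct sum $\bigoplus T_i$, possibly empty, such that the image of $\fz$ in $\mathfrak{sp}(T)$ is $\bigoplus\mathfrak{sp}(T_i)$.
\item If the conditions in (ii) hold, then $\Lambda$ is a sum of classical cyclic elements of commuting simple subalgebras of $\g$, each with Coxeter number $1/\nu$.
\end{enumerate}
\end{cor}

Thus the vacuum is not singled out for any of the non-Coxeter classes treated in \cite{LUU}. For regular $\Lambda$ of $\mathbf s$-degree $1$ one finds affine spaces of the following dimensions.
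\begin{center}
\begin{tabular}{c|c|c||c|c|c}
class & $N$ & $\dim X_\Lambda$ & class & $N$ & $\dim X_\Lambda$\\ \hline
$\mathrm D_{2n}(a_{n-1})$ & $2n$ & $2n-2$ & $\mathrm E_8(a_1)$ & 24 & 2\\
$\mathrm F_4(a_1)$ & 6 & 4 & $\mathrm E_8(a_2)$ & 20 & 4\\
$\mathrm E_6(a_1)$ & 9 & 2 & $\mathrm E_8(a_3)$ & 12 & 12\\
$\mathrm E_6(a_2)$ & 6 & 6 & $\mathrm E_8(a_5)$ & 15 & 8\\
$\mathrm E_7(a_1)$ & 14 & 2 & $\mathrm E_8(a_6)$ & 10 & 16\\
$\mathrm E_7(a_4)$ & 6 & 14 & $\mathrm E_8(a_8)$ & 6 & 32
\end{tabular}
\end{center}

\subsection{Katz extensions}

For any $\Lambda\in\cH^+_{[w]}$ one has $\cG=\cL\oplus\cM$, where $\cL$ is the kernel and $\cM$ the image of $\ad\Lambda$. Let $\Pi$ be the projection onto $\cL$ along $\cM$.

Call $\cH_{[w]}$ \emph{unitary} if some compact real form $\fk$ of $\g$ contains $iR$ and $\h$ is spanned by $\h\cap\fk$. This only normalizes the position of $\h$. By Lemma \ref{unitary-lemma} it is automatic when $s_0>0$, and it can be arranged for every $w$ and every lift $\sigma$.

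\begin{thm}\label{Katz-theorem}
Let $[w]$ be any conjugacy class in the Weyl group and let $\Lambda$ be any element of $\cH^+_{[w]}$. Assume that $\cH_{[w]}$ is unitary or that $\Lambda$ is regular. Then
$$(\partial_z+\Lambda)^{\mathrm{Katz}}=\partial_z+\Lambda+\frac{R-\Pi(R)}{z},$$
and this operator is conjugate to $\nabla$ by an element of $K$. The term $\Pi(R)$ vanishes if $w$ is elliptic and $\Lambda$ is regular. If $\Lambda$ is non-zero and homogeneous and $s_0>0$, then $\partial_z+\Lambda+R/z$ is the Katz extension in every representation $\xi$ if and only if $\Pi(R)=0$.
\end{thm}

Theorem 2 of \cite{LUU} is the case where $[w]$ is regular and primitive and $\Lambda$ is regular of $\mathbf s$-degree $1$. It is proved there with a case by case analysis. For regular homogeneous $\Lambda$ and elliptic $w$ the formula can also be deduced from the formal classification in \cite{JY} (Section 2). Without regularity one has to rule out resonances inside the non-abelian algebra $\cL$. The correction term is needed already for the primitive class $\mathrm D_6(a_1)$, see Example \ref{D6-example}.

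Luu observes that his extension is an additional symmetry of the hierarchy and asks for a conceptual reason. The flows are generated by elements of the center $\cZ$ of $\cL$, and additional symmetries come from operators that normalize $\cZ$. This property in fact determines the extension.

\begin{cor}\label{symmetry-corollary}
In the situation of Theorem \ref{Katz-theorem}, the operator $\nabla^{\mathrm{Katz}}$ given there is the only element of $\nabla+\cM$ that normalizes $\cZ$. It generates an additional symmetry of the hierarchy. The deformations $V$ of the vacuum that satisfy the string equation $\nabla^{\mathrm{Katz}}V\subseteq V$ form a scheme isomorphic to $X_\Lambda$.
\end{cor}

So the existence of the Witten--Kontsevich point, proved in \cite{CW} for classical cyclic elements, extends to all these hierarchies. In the homogeneous cases covered by Corollary \ref{vacuum-corollary}, that corollary decides when the point is unique.

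\section{Characterizing the vacuum}

Let $\Lambda\in\cH^+_{[w]}$. Conjugation by $z^R$ takes $x\in\cG_j$ to $z^jx(1)$, so
\begin{equation}\label{shear-equation}
z^R\Lambda z^{-R}=\sum_{j>0}\lambda_jz^j,\qquad \lambda_j\in\h .
\end{equation}
Let $\fl$ be the common centralizer of the $\lambda_j$ and let $\fm=\fl^\perp$. Both are $\sigma$-stable. The element (\ref{shear-equation}) acts on each $\h$-root space in $\fm$ by a non-zero sum of positive powers of $z$. Hence $\cL$ and $\cM$ are the graded subspaces whose homogeneous elements satisfy $x(1)\in\fl$ and $x(1)\in\fm$ respectively. Furthermore $\ad\Lambda$ is invertible on $\cM$, and
\begin{equation}\label{inverse-equation}
(\ad\Lambda)^{-1}\cM_{\le j}\subseteq\cM_{<j}.
\end{equation}
Subscripts always indicate ranges of degrees. The form $\langle-,-\rangle$ pairs $\cG_j$ perfectly with $\cG_{-1-j}$, and $\cL\perp\cM$. Put
$$\eta=\Pi(R)\in\cL_0,\qquad \delta=\partial_z+\frac{R-\eta}{z},\qquad \nabla_0=\delta+\Lambda .$$
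The operator $\ad\delta=z^{-1}(D-\ad\eta)$ has degree $-1$ and preserves $\cL$ and $\cM$. Finally, put
$$P=\exp\cG_{<0},\qquad \fu=\g[z]\cap\cG_{<0},\qquad U=\exp\fu .$$
The elements of $\fu$ are constant in $z$. One has $P\subseteq K\rtimes U$, with equality if $s_0>0$.

\begin{lem}\label{unitary-lemma}
After conjugating $\h$ by an inner automorphism that commutes with $\sigma$, the algebra $\cH_{[w]}$ is unitary. If $s_0>0$ no conjugation is needed.
\end{lem}

\begin{proof}
Choose a maximal compact subgroup $G_c$ of the adjoint group whose Lie algebra $\fk$ contains $iR$. Then $\sigma\in G_c$. The maximal compact subgroup of $\exp\h$ and $\sigma$ generate a compact group. This group lies in $pG_cp^{-1}$ for some $p=\exp x$ with $x\in i\fk$. Hence $\sigma p=pk$ with $k\in G_c$, that is, $\exp(\sigma x)\sigma=\exp(x)k$. Uniqueness of the Cartan decomposition gives $\sigma x=x$, so $p^{-1}\h$ is the required conjugate. If $s_0>0$, then $\sigma x=x$ implies $[R,x]=0$, and the compact form $p\fk$ works for $\h$ itself.
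\end{proof}

The next lemma is a form of the usual splitting and dressing recursion, compare \cite{DS,CW,LUU}.

\begin{lem}\label{gauge-lemma}
Let $c\in\{0,1\}$ and suppose that the eigenvalues of $\ad\eta$ on every $\cL_j$ lie in $[-c,c]$. Put $\cE_c=\cM_{\le-1}\oplus\cL_{<-1-c}$. For each $E\in\cE_c$ there is a unique $\gamma\in\exp\cG_{<-c}$ with $\gamma(\nabla_0+E)\gamma^{-1}=\nabla_0$.
\end{lem}

\begin{proof}
For $j<-c$ the map $\ad\delta=z^{-1}(j-\ad\eta)$ is a bijection from $\cL_j$ to $\cL_{j-1}$. Suppose $E\in\cE_c\cap\cG_{\le-p}$ with $p\ge1$. Using (\ref{inverse-equation}), choose $A\in\cL_{<-c}$ and $B\in\cM_{<-p}$ with
$$[\delta,A]=\Pi(E),\qquad [\Lambda,B]=E-\Pi(E).$$
Then $Y=A+B$ lies in $\cG_{<-c}\cap\cG_{\le1-p}$ and $[Y,\nabla_0]=-E-[\delta,B]$. Therefore $e^{\ad Y}(\nabla_0+E)=\nabla_0+E'$, where
$$E'=-[\delta,B]+[Y,E]+\sum_{n\ge2}\frac{(\ad Y)^{n-1}}{n!}[Y,\nabla_0+E]\;\in\;\cG_{<-p-c}.$$
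In particular $E'\in\cE_c\cap\cG_{\le-p-1/N}$ and the step can be repeated. The successive $Y$'s tend to $0$, so the product of the gauge transformations converges.

For uniqueness, suppose $e^{\ad Y}$ fixes $\nabla_0$, where $Y=A+B\in\cL_{<-c}\oplus\cM_{<-c}$. Since $(e^{\ad Y}-1)/\ad Y$ is invertible, $[Y,\nabla_0]=0$. The $\cL$-component reads $[\delta,A]=0$, so $A=0$. The $\cM$-component reads $B=-(\ad\Lambda)^{-1}[\delta,B]$, so $B=0$ by comparing degrees.
\end{proof}

\begin{lem}\label{orbit-lemma}
Suppose $\eta$ is central in $\cL$. Let $\Omega=P\cdot\Lambda+\cE_0$, where $P\cdot\Lambda$ is the adjoint orbit. Then $\gamma\mapsto\gamma^{-1}\nabla\gamma-\partial_z$ is a bijection from $P$ to $\Omega$.
\end{lem}

\begin{proof}
The space $\cE_0=\cM_{-1}\oplus\cG_{<-1}$ is $P$-stable and contains $\gamma^{-1}\partial_z(\gamma)$ for all $\gamma\in P$. So $P$ acts on $\partial_z+\Omega$, and every orbit meets $\nabla+\cE_0$. Since $(R-\eta)/z\in\cM_{-1}$, one has $\nabla+\cE_0=\nabla_0+\cE_0$. By Lemma \ref{gauge-lemma} with $c=0$, the action is simply transitive.
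\end{proof}

These two proofs invert only fixed linear operators and unipotent ones. They therefore remain valid with coefficients in any commutative $\CC$-algebra.

For admissible $\Lambda$ we can remove $\eta$ by changing the gradation. The algebra $\fc$ below plays a role similar to that of the reducing subalgebras of Elashvili, Kac and Vinberg \cite{EKV}. We will use that the closed alcove is a fundamental domain for the affine Weyl group, in the following form.
\begin{itemize}
\item[(A)] Let $x,x'$ be semisimple elements of a semisimple Lie algebra, with adjoint eigenvalues in $[-1,1]$. If $\exp(2\pi ix)$ and $\exp(2\pi ix')$ are conjugate in the simply connected group, then $x$ and $x'$ are conjugate.
\end{itemize}

\begin{lem}\label{gradation-lemma}
Let $\Lambda$ be admissible, let $\fc$ be the centralizer of $\fz$ in $\g$, and let $\fc'=[\fc,\fc]$.
\begin{enumerate}[(i)]
\item The algebras $\fz$ and $\fc$ are reductive, $\Lambda\in\fc[z]$, and $\fl\cap\fc'$ is a Cartan algebra of $\fc'$.
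\item One has $\eta\in\fz$ and $R':=R-\eta\in\fc'$.
\item The element $\Lambda$ is also admissible with respect to $R'$, of the same degree. In the gradation defined by $R'$ one has $\cL_0=\fz$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\lambda=\Lambda(1)$ and let $\fk$ be a compact form as in Lemma \ref{unitary-lemma}. Complex conjugation with respect to $\fk$ exchanges opposite $\h$-root spaces, so it preserves $\fl$. From $\Lambda(e^{-it})=e^{-it\nu}e^{it\ad R}\lambda$ we get
$$\fz=\bigcap_{t\in\mathbb R}e^{it\ad R}\,\fl .$$
Thus $\fz$ and $\fc$ are stable under complex conjugation and under $\ad R$. In particular they are reductive, and their centers consist of semisimple elements. By definition $\Lambda\in\fc[z]$.

An eigenvector of $\ad R$ with non-zero eigenvalue is nilpotent, so $\ad R$ kills the center of $\fc$. Hence $R=R_1+R_2$, where $R_1\in\fc'$ and $R_2$ commutes with $\fc$. Then $R_2\in\fz$. Since $s_0>0$, the space $\cG_0$ is the centralizer of $R$ in $\g$, and so $\cL_0=\fl^\sigma\subseteq\fz$. The element $R_1\in\cG_0$ is orthogonal to $\fz$, which gives $\Pi(R_1)=0$. Therefore $\eta=R_2$ and $R'=R_1$, proving (ii).

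The algebra $\mathfrak t=\fl\cap\fc'$ is the centralizer in $\fc'$ of a semisimple element, and $\mathfrak t^\sigma\subseteq\fz\cap\fc'=0$. An automorphism of finite order of a non-zero semisimple Lie algebra has non-zero fixed vectors (\cite{KAC}, Lemma 8.1). So $\mathfrak t$ is abelian, which proves (i).

Let $C$ be the simply connected group of $\fc'$. The element $n=\exp(2\pi iR')\in C$ normalizes $\exp\mathfrak t$ and induces an elliptic Weyl group element $w'$. The map $t\mapsto t\,w'(t)^{-1}$ is onto $\exp\mathfrak t$, so all lifts of $w'$ are conjugate. Every Weyl group element is conjugate to its inverse \cite{CAR}. Hence $n$ is conjugate to $n^{-1}$.

On $\fc'$ one has $\ad R'=\ad R$, so by (A) the elements $R'$ and $-R'$ are conjugate under $C$. Since $C$ fixes $\eta$, the element $\eta-R'$ is conjugate to $R$. Every pair $(a,b)$ of joint eigenvalues of $(\ad R',\ad\eta)$ on $\g$ therefore satisfies $|b\pm a|<1$, which forces $|a|<1$. The numbers $a$ are rational because the roots of $\fc'$ take rational values on $R'$. As $[\eta,\Lambda]=0$, the element $\Lambda$ is admissible for $R'$. The inclusion $\cL_0\subseteq\fz$ holds as before, and it is now an equality because $\fz$ commutes with $R'$.
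\end{proof}

If $\Lambda$ is homogeneous of degree $\nu$, the function $j\mapsto\dim\cM_j$ has the periods $1$ and $\nu$, coming from $z$ and $\ad\Lambda$. Counting over a common period gives
\begin{equation}\label{count-equation}
\dim\cM_{[a,a+1)}=\dim\fm,\qquad \dim\cM_{[a,a+\nu)}=\nu\dim\fm .
\end{equation}

\begin{proof}[Proof of Theorem \ref{vacuum-theorem}]
The objects in the statement do not depend on $R$. By Lemma \ref{gradation-lemma} we may assume that $\eta=0$ and $\cL_0=\fz$. Let $Z$ be the connected reductive subgroup of the adjoint group with Lie algebra $\fz$. It fixes $\Lambda$ and preserves the gradation. Since $P=K\rtimes U$, and $U$ preserves $\partial_z+\g[z]$, Lemma \ref{orbit-lemma} gives
\begin{equation}\label{quotient-equation}
X_\Lambda\cong(\Omega\cap\g[z])/U
\end{equation}
on points with values in any commutative $\CC$-algebra.

\medskip\noindent
\emph{Step 1: a coadjoint orbit.} The residue pairing identifies $\cG/\cG_{\le-1}\cong\cG_{>-1}$ with the continuous dual of $\cG_{<0}$. Let $\cO\subseteq\Lambda+\cG_{(-1,\nu)}$ be the coadjoint $P$-orbit of $\Lambda$. As $P$ acts through a finite-dimensional unipotent quotient, $\cO$ is smooth and closed, and the orbit map has an algebraic section. The Kirillov--Kostant form on $\cO$ is
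$$\omega_x(v,[x,b])=\langle v,b\rangle\qquad(v\in T_x\cO,\ b\in\cG_{<0}).$$
The tangent space at $\Lambda$ is $\cM_{(-1,\nu)}$, and the stabilizer of $\Lambda$ has Lie algebra $\cL_{<0}\oplus\cM_{\le-1-\nu}$.

Acting on $\cG$, this stabilizer moves $\Lambda$ only inside $\Lambda+\cE_0$. Moreover $\cE_0$ is the annihilator of $\fz$ in $\cG_{\le-1}$. For $y\in\fz$ we can thus define a regular function on $\cO$ by
$$m_y(\gamma\cdot\Lambda \bmod \cG_{\le-1})=\langle\gamma\cdot\Lambda,y\rangle .$$
Elements of $\cG_{>-1}$ pair to zero with $\fz$. So $x\in\cG_{>-1}$ lies in $\Omega$ exactly when $x\in\cO$ and all $m_y(x)$ vanish. Since $\g[z]\subseteq\cG_{>-1}$, we obtain
\begin{equation}\label{fiber-equation}
\Omega\cap\g[z]=\{x\in\cO_+ : m_y(x)=0\textrm{ for all }y\in\fz\},\qquad\textrm{where }\ \cO_+=\cO\cap\g[z].
\end{equation}
Differentiating the definition of $m_y$ gives
\begin{equation}\label{Hamiltonian-equation}
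dm_y([x,b])=\langle x,[b,y]\rangle=\omega_x([y,x],[x,b]).
\end{equation}
Hence $m_y$ is the Hamiltonian of $y$ that vanishes at $\Lambda$. If $x\in\cO_+$ and $b\in\fu$, the middle term is the residue of a polynomial. So $m_y$ is $U$-invariant on $\cO_+$.

\medskip\noindent
\emph{Step 2: the quotient by $U$.} Let $t\in\CC^*$ act on $\cG_j$ by $t^{N(\nu-j)}$. This action commutes with $Z$, preserves $\cO$ and $\cO_+$, and contracts both to $\Lambda$. It scales the Kirillov--Kostant form by $t^{N(1+\nu)}$.

Inside $\cG_{>-1}$, the space $\g[z]$ is the annihilator of $\fu$. So $\cO_+$ is the zero fiber of the projection $\cO\to\fu^*$. The differential of this projection at $\Lambda$ sends $v$ to the functional $b\mapsto\omega_\Lambda(v,[\Lambda,b])$. It is surjective, because $\fu\cap\fz=0$ and hence $\ad\Lambda$ embeds $\fu$ in $T_\Lambda\cO$. Thus $\cO_+$ is smooth at $\Lambda$, and by contraction it is smooth everywhere. Its tangent space is
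$$T_\Lambda\cO_+=\cM\cap\g[z]_{<\nu}=[\Lambda,\fu]^\perp,$$
where the orthogonal complement refers to $\omega_\Lambda$.

On the other hand $T=(\cM\cap\g[z])/[\Lambda,\g[z]]$. This space vanishes in degrees $j\ge\nu$, since there $\cM_j=[\Lambda,\cG_{j-\nu}]$ and $\cG_{j-\nu}\subseteq\g[z]$. Therefore
$$T=[\Lambda,\fu]^\perp/[\Lambda,\fu],$$
which shows that $\omega$ is a well-defined invariant symplectic form on $T$. Now use (\ref{count-equation}), together with $\dim\cM_{-1}=\dim\cG_0-\dim\fz$ and $\dim\g=\dim\cG_0+2\dim\fu$. This gives the asserted dimension:
$$\dim T=\dim\cM_{(-1,\nu)}-2\dim\fu=(1+\nu)\dim\fm-\dim\g+\dim\fz .$$

Consider smooth affine varieties that are contracted to a point by $\CC^*$. By the graded Nakayama lemma, an equivariant morphism between two of them is an isomorphism if its differential at the fixed point is one. Choose a graded $Z$-stable complement $W$ of $[\Lambda,\fu]$ in $\g[z]_{<\nu}$. It follows that the action map
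$$U\times(\Lambda+W)\longrightarrow\Lambda+\g[z]_{<\nu}$$
is an isomorphism. This is the gauge fixing of \cite{DS}. Hence $\cO_+\cong U\times S$, where $S=\cO_+\cap(\Lambda+W)$ is smooth and $T_\Lambda S\cong T$. For the same reason, a graded $Z$-equivariant linear projection $W\to T_\Lambda S$ induces an isomorphism $S\cong T$. By (\ref{quotient-equation}) and (\ref{fiber-equation}), $X_\Lambda$ is the subscheme of $S\cong T$ defined by the functions $m_y$.

\medskip\noindent
\emph{Step 3: linearization.} It remains to make these functions quadratic, for which we use a graded form of Moser's argument. Let $\omega_1$ be the restriction of the Kirillov--Kostant form to $S\cong T$. It is a closed $Z$-invariant polynomial $2$-form of weight $N(1+\nu)$, equal to $\omega$ at the origin. Put $\omega_\tau=\omega+\tau(\omega_1-\omega)$. The ratio of the top exterior powers of $\omega_\tau$ and $\omega$ is a polynomial of weight $0$ with value $1$ at the origin. All coordinates have positive weight, so this ratio is $1$, and $\omega_\tau$ has a polynomial inverse.

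Let $\epsilon$ be the vector field generating the $\CC^*$-action, and define $\beta$ and $v_\tau$ by
$$\beta=\frac{\iota_\epsilon(\omega_1-\omega)}{N(1+\nu)},\qquad \iota_{v_\tau}\omega_\tau=-\beta .$$
Cartan's formula gives $d\beta=\omega_1-\omega$. The vector field $v_\tau$ is polynomial in $\tau$ and in the coordinates. It is $Z$-invariant, has weight $0$, and vanishes to second order at the origin. Its component along a homogeneous coordinate therefore involves only coordinates of smaller weight. Successive integration shows that its flow $\phi_\tau$ consists of $Z$-equivariant polynomial automorphisms of $T$ fixing $0$.

By construction $\phi_\tau^*\omega_\tau$ is independent of $\tau$, so $\phi_1^*\omega_1=\omega$. By (\ref{Hamiltonian-equation}), the function $m_y\circ\phi_1$ is a Hamiltonian for the linear action of $y$ on $(T,\omega)$, and it vanishes at $0$. Hence it equals $\frac12\omega(yv,v)$.
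\end{proof}

\begin{proof}[Proof of Corollary \ref{vacuum-corollary}]
(i) Here $\fl=\h$ and $\dim\fm=hr$. If $w$ is elliptic then $\cL_0=0$, so $\eta=0$. If also $s_0>0$, then $\fz=0$ by Lemma \ref{gradation-lemma}, and Theorem \ref{vacuum-theorem} shows that $X_\Lambda$ is an affine space of dimension $r(\nu h-1)$. For a classical cyclic element this is a single point.

Conversely, suppose $\nabla$ singles out the vacuum. We allow $s_0=0$, so we argue directly from Lemma \ref{orbit-lemma}. Let $\mathfrak n=\cG_0\cap z^{-1}\g$, and define $\Psi:\mathfrak n\times\g[z]_{<\nu}\to\Lambda+\cG_{<\nu}$ by
$$\partial_z+\Psi(n,q)=e^n\left(\partial_z+e^{-\ad n}\Lambda+q\right)e^{-n}.$$
The operator in parentheses has polynomial coefficients, since $\cG_\nu\subseteq\g[z]$. The source of $\Psi$ has dimension $\dim\fu+\dim\cG_{[0,\nu)}$. Modulo $\cG_{<-1}$, the set $\Omega$ is the $P$-orbit of $\Lambda$. It is smooth with tangent space $\cM_{[-1,\nu)}$, hence of codimension $r+\dim\cL_{[0,\nu)}$. Since $\Psi(0,0)\in\Omega$, Equation (\ref{count-equation}) gives
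$$\dim\Psi^{-1}(\Omega)\ge\dim\fu+r(\nu h-1).$$

Let $(n,q)\in\Psi^{-1}(\Omega)$. By Lemma \ref{orbit-lemma} there is $\gamma\in P$ such that $\gamma e^n\in K\rtimes U$ conjugates $\nabla$ to the operator in parentheses. By hypothesis $\gamma e^n\in U$. This forces $n=0$ and $\Lambda+q\in U\cdot\Lambda$. So $\dim\Psi^{-1}(\Omega)\le\dim\fu$, and $\nu\le1/h$.

Some homogeneous invariant polynomial $f$ of positive degree at most $h$ is non-zero on $\lambda=\Lambda(1)$. As $f(\Lambda)=z^{\nu\deg f}f(\lambda)$ is a polynomial in $z$, we get $\nu\ge1/h$. Thus $\lambda$ is a regular eigenvector of $w$ with eigenvalue $e^{2\pi i/h}$. By \cite{SPR} (Theorem 4.2), $w$ is a Coxeter element, and then $\mathbf s=(1,\cdots,1)$ by \cite{KOS}. Hence $\Lambda$ is a linear combination of $e_1,\cdots,e_r,zF$. No coefficient vanishes, since otherwise $\lambda$ would be nilpotent.

(ii) If the image of $\fz$ is $\bigoplus\mathfrak{sp}(T_i)$, the equations in Theorem \ref{vacuum-theorem} include all quadratic forms on each $T_i$, so $0$ is their only solution.

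Conversely, suppose $0$ is the only solution. Let $v\in T$ be a vector of weight $\chi$ for a Cartan algebra of $\fz$. Then $\omega(yv,v)=0$ if $y$ lies in this Cartan algebra, or in a root space for a root other than $-2\chi$. So $2\chi$ is a root. Moreover $\chi$ has multiplicity one, because only one quadratic equation is imposed on its weight space. A root that pairs evenly with all coroots is a long root in a factor of type $\mathrm C_n$ with $n\ge1$, as one sees from the Dynkin diagram after making the root simple. Applied to highest weights, this shows that the irreducible summands of $T$ are defining representations of distinct symplectic factors. They are self-dual and pairwise non-isomorphic, hence mutually orthogonal.

(iii) Decompose $\Lambda\in\fc[z]$ along the center and the simple factors $\fc_i$ of $\fc$. By Lemma \ref{gradation-lemma}, the component in $\fc_i$ is regular and admissible of degree $\nu$. A non-trivial stable deformation for this component gives one for $\Lambda$. So by (i) the component is a classical cyclic element, and $\fc_i$ has Coxeter number $1/\nu$.

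The central component is a constant times $z^\nu$. If there is a simple factor then $\nu$ is not an integer, so this component vanishes. If there is none, then $\Lambda=z^\nu\lambda$, and the central element $\lambda$ of $\fz$ acts invertibly on $T=\fm[z]/z^\nu\fm[z]\ne0$. This contradicts (ii).
\end{proof}

\begin{example}
The case $T\ne0$ of (ii) does occur. Let $\Lambda$ be a classical cyclic element of the first summand of $\mathfrak{sp}_2\oplus\mathfrak{sp}_{2n}\subset\mathfrak{sp}_{2n+2}$. The complement of this subalgebra is $\CC^2\otimes\CC^{2n}$, and the cokernel of $\Lambda$ on $\CC[z]^2$ is one-dimensional. So $\fz=\mathfrak{sp}_{2n}$ and $T=\CC^{2n}$, and
$$X_\Lambda\cong\mathrm{Spec}\;\CC[x_1,\cdots,x_{2n}]/(x_1,\cdots,x_{2n})^2 .$$
The vacuum is singled out, although it has $2n$ independent stable deformations of first order.
\end{example}

\section{Katz extension and additional symmetries}

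Let $\Lambda$ again be an arbitrary element of $\cH^+_{[w]}$. We first show that $\nabla_0$ is an additional symmetry, and then that it is the Katz extension.

\subsection{Additional symmetries}

The center $\cZ$ of $\cL$ is graded and contains $\Lambda$. Since $\Lambda$ and $\eta$ lie in $\cL$,
\begin{equation}\label{Virasoro-equation}
[\nabla_0,x]=\frac jz\,x\qquad\textrm{for }x\in\cZ_j .
\end{equation}
So $\nabla_0\in\nabla+\cM$ normalizes $\cZ$. If $\nabla_0+B$ does so too, with $B\in\cM$, then $[B,\Lambda]\in\cZ\cap\cM=0$ and hence $B=0$. The condition $[\nabla_0,\Lambda]\in\cL$ also gives a formula in which no gradation appears:
$$\nabla_0=\nabla+(\ad\Lambda)^{-1}(1-\Pi)(\partial_z\Lambda).$$
In other words, $\nabla_0$ is the block diagonal part of $\nabla$ with respect to the eigenspaces of $\Lambda$. This is the construction of Kato's adiabatic connection \cite{KATO}.

We recall how (\ref{Virasoro-equation}) yields a symmetry, following Hollowood, Miramontes and S\'anchez Guill\'en \cite{HMG}. Let the subscripts $+$ and $-$ denote the parts with non-negative and negative powers of $z$, with $\partial_z$ counted in the first. Take finitely many elements $\Lambda_a\in\cZ_{j_a}$ with $j_a>0$. In dressing form, their flows and Lax operators are
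$$\partial_{t_a}\gamma=-\gamma(\gamma^{-1}\Lambda_a\gamma)_-,\qquad L_a=\partial_{t_a}+(\gamma^{-1}\Lambda_a\gamma)_+\qquad(\gamma\in K).$$
The operator $Q=\nabla_0+\sum_aj_at_a\Lambda_a/z$ commutes with each $\partial_{t_a}+\Lambda_a$ by (\ref{Virasoro-equation}). Define
$$\partial_\tau\gamma=-\gamma(\gamma^{-1}Q\gamma)_- .$$
With $A=\gamma^{-1}\Lambda_a\gamma$ and $M=\gamma^{-1}Q\gamma$ one has $\partial_\tau A=[M_-,A]$ and $\partial_{t_a}M=-[A_+,M]$. Therefore
$$\gamma^{-1}[\partial_\tau,\partial_{t_a}]\gamma=[M_-,A_-]-[M_-,A]_--[A_+,M]_-=-[A_+,M_+]_-=0 .$$
So $\partial_\tau$ commutes with the flows. It is the additional symmetry generated by $\nabla_0$.

\subsection{Katz extension}

A connection on $\mathrm{Spec}\,\CC[z,z^{-1}]$ is \emph{special} if, after a pull-back $z=u^n$, it is a successive extension of rank one connections that are regular singular at $0$. Katz proves in \cite{KAT} (Section 2.4) that restriction to $\CC(\!(1/z)\!)$ is an equivalence from special connections to connections on the formal punctured disc. The Katz extension of $\nabla$ is the special connection, unique up to isomorphism, whose restriction is isomorphic to $\nabla$.

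\begin{proof}[Proof of Theorem \ref{Katz-theorem}]
The element $\eta(1)$ is the projection of $R$ to $\fl$ along $\fm$. We claim that it is semisimple and that its adjoint eigenvalues on $\fl$ lie in $[-1,1]$.

If $\Lambda$ is regular this is clear, since $\fl=\h$. In the unitary case let $x\mapsto x^\dagger$ be the antilinear map equal to $-1$ on $\fk$, so that $(x,y^\dagger)$ is a positive definite Hermitian form. One has $R^\dagger=R$ and $\fl^\dagger=\fl$. Hence $\fl$ and $\fm$ are orthogonal for this form, and $\eta(1)^\dagger=\eta(1)$. In particular $\eta(1)$ is semisimple. Since $[\fm,\fl]\subseteq\fm$, the operator $\ad\eta(1)$ on $\fl$ is $\ad R$ followed by the orthogonal projection to $\fl$. The operator $\ad R$ is Hermitian of norm at most $1$, and so is this compression. This proves the claim.

Now $\nabla-\nabla_0=-(R-\eta)/z$ lies in $\cM_{-1}\subseteq\cE_1$. By Lemma \ref{gauge-lemma} with $c=1$, the operators $\nabla$ and $\nabla_0$ are conjugate by an element of $\exp\cG_{<-1}\subseteq K$.

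Next choose a multiple $n$ of $N$ such that $nR$ has integer eigenvalues in $\xi$, and put $z=u^n$. Then $z^R\in\mathrm{GL}_d(\CC[u,u^{-1}])$, and by (\ref{shear-equation})
$$z^R\,\nabla_0\,z^{-R}=\partial_z-\frac{\eta(1)}z+\sum_{j>0}\lambda_jz^j .$$
The coefficients are commuting semisimple elements, so a constant matrix diagonalizes this operator. In the coordinate $u$, each rank one summand has at most a simple pole at $0$. Thus $\nabla_0$ is special, and it is the Katz extension. If $w$ is elliptic and $\Lambda$ is regular, then $\cL_0\cong\h^w=0$ and so $\eta=0$.

Finally let $\Lambda$ be admissible, so that $\nabla_0=\partial_z+\Lambda+R'/z$ with $R'$ as in Lemma \ref{gradation-lemma}. Suppose $\partial_z+\Lambda+R/z$ is isomorphic to $\nabla_0$ over $\CC[z,z^{-1}]$ in every representation. The monodromies of these two connections around $0$ have the eigenvalues of $\exp(-2\pi iR)$ and $\exp(-2\pi iR')$ respectively. All characters of the simply connected group therefore agree on these two semisimple elements, so the elements are conjugate. By (A) and Lemma \ref{gradation-lemma}, $R$ is conjugate to $R'$. But
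$$(R,R)=(R',R')+(\eta,\eta),$$
and $\eta^\dagger=\eta$. Hence $\eta=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{symmetry-corollary}]
The first two assertions were shown for $\nabla_0$ in the previous subsection. If $\mu\in K$ satisfies $\mu\nabla\mu^{-1}=\nabla_0$, then the deformations stabilized by $\nabla_0$ form the subscheme $\mu X_\Lambda$ of $K$.
\end{proof}

\begin{example}\label{cyclic-example}
Let $e,H,f$ be any $\mathfrak{sl}_2$-triple in $\g$, and let $F$ be an eigenvector of $\ad H$ for its lowest eigenvalue $-k$. Suppose the cyclic element $e+F$, in the sense of \cite{EKV}, is semisimple. Then $\Lambda=e+zF$ is admissible with $R=H/(k+2)$. Since $H=[\Lambda,f]$, one has $\Pi(R)=0$. So, whether or not $\Lambda$ is regular,
$$(\partial_z+e+zF)^{\mathrm{Katz}}=\partial_z+e+zF+\frac{H}{(k+2)z}.$$
\end{example}

\begin{example}\label{D6-example}
Consider $\mathfrak{so}_9\oplus\mathfrak{so}_3\subset\mathfrak{so}_{12}$, and let $\rho_9^\vee$ and $\rho_3^\vee$ be the half sums of positive coroots of the two summands. Let $\Lambda$ be a classical cyclic element of $\mathfrak{so}_9$ and put
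$$R=\frac{\rho_9^\vee}{8}+\frac{\rho_3^\vee}{4}.$$
In standard coordinates $R$ is conjugate to $(4,3,2,2,1,0)/8$. So $\mathbf s=(1,1,1,0,1,1,1)$ and $N=8$, and $\Lambda$ has $\mathbf s$-degree $1$.

The matrix $\exp(2\pi iR)$ cyclically permutes the eight eigenlines of $\Lambda(1)$ with non-zero eigenvalue. On the kernel of $\Lambda(1)$ it has eigenvalues $\pm1,\pm i$, so it cyclically permutes a hyperbolic basis of the kernel. Hence $\Lambda\in\cH_{[w]}$, where $w$ has negative cycles of lengths $4$ and $2$. This is the primitive class $\mathrm D_6(a_1)$.

As in Example \ref{cyclic-example}, $\rho_9^\vee$ lies in $\cM$, while $\rho_3^\vee$ lies in $\cL$. So $\Pi(R)=\rho_3^\vee/4\ne0$. The Katz extension is $\partial_z+\Lambda+\rho_9^\vee/(8z)$, and the uncorrected formula fails for this class. Here $\fz=\mathfrak{so}_3$ and $\ell=10$, so
$$\dim T=\frac{66-10}{8}-10+3=0 .$$
Thus this operator singles out the vacuum, although $[w]$ is not the Coxeter class.
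\end{example}

\begin{thebibliography}{99}
\bibitem{BBMY} R. Bezrukavnikov, P. Boixeda Alvarez, M. McBreen, Z. Yun: Non-abelian Hodge moduli spaces and homogeneous affine Springer fibers, arXiv:2209.14695.
\bibitem{BOA1} P. Boalch: Symplectic manifolds and isomonodromic deformations, Adv. Math. \textbf{163} (2001).
\bibitem{BOA2} P. Boalch: Simply-laced isomonodromy systems, Publ. Math. IH\'ES \textbf{116} (2012).
\bibitem{CW} M. Cafasso, C.-Z. Wu: Borodin--Okounkov formula, string equation and topological solutions of Drinfeld--Sokolov hierarchies, arXiv:1505.00556.
\bibitem{CAR} R. Carter: Conjugacy classes in the Weyl group, Compositio Math. \textbf{25} (1972).
\bibitem{DF} F. Delduc, L. Feh\'er: Regular conjugacy classes in the Weyl group and integrable hierarchies, J. Phys. A \textbf{28} (1995).
\bibitem{DS} V. Drinfeld, V. Sokolov: Lie algebras and equations of Korteweg--de Vries type, J. Soviet Math. \textbf{30} (1985).
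\bibitem{EKV} A. Elashvili, V. Kac, E. Vinberg: Cyclic elements in semisimple Lie algebras, arXiv:1205.0515.
\bibitem{GHM} M. de Groot, T. Hollowood, J. L. Miramontes: Generalized Drinfel'd--Sokolov hierarchies, Commun. Math. Phys. \textbf{145} (1992).
\bibitem{HY} K. Hiroe, D. Yamakawa: Moduli spaces of meromorphic connections and quiver varieties, Adv. Math. \textbf{266} (2014).
\bibitem{HJ} A. Hohl, K. Jakob: Stokes phenomenon of Kloosterman and Airy connections, arXiv:2404.09582.
\bibitem{HMG} T. Hollowood, J. L. Miramontes, J. S\'anchez Guill\'en: Additional symmetries of generalized integrable hierarchies, J. Phys. A \textbf{27} (1994).
\bibitem{JY} K. Jakob, Z. Yun: A Deligne--Simpson problem for irregular $G$-connections over $\mathbb P^1$, arXiv:2301.10967.
\bibitem{KAC} V. Kac: Infinite dimensional Lie algebras, third edition, Cambridge Univ. Press (1990).
\bibitem{KP} V. Kac, D. Peterson: 112 constructions of the basic representation of the loop group of $E_8$, in: Symposium on anomalies, geometry, topology, World Scientific (1985).
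\bibitem{KATO} T. Kato: On the adiabatic theorem of quantum mechanics, J. Phys. Soc. Japan \textbf{5} (1950).
\bibitem{KAT} N. Katz: On the calculation of some differential Galois groups, Invent. Math. \textbf{87} (1987).
\bibitem{KOS} B. Kostant: The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, Amer. J. Math. \textbf{81} (1959).
\bibitem{LUU} M. Luu: The KdV vacuum operator and its Katz extension, arXiv:2606.23878.
\bibitem{SAF} P. Safronov: Virasoro constraints in Drinfeld--Sokolov hierarchies, arXiv:1302.3540.
\bibitem{SCH} A. Schwarz: On solutions to the string equation, Mod. Phys. Lett. A \textbf{6} (1991).
\bibitem{SPR} T. Springer: Regular elements of finite reflection groups, Invent. Math. \textbf{25} (1974).
\end{thebibliography}

\end{document}
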